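\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cV}{\mathcal V}\newcommand{\cT}{\mathcal T}\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}\newcommand{\cU}{\mathcal U}
\newcommand{\fA}{\mathfrak A}\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}\newcommand{\fs}{\mathfrak s}
\newcommand{\Mb}{\overline M}\newcommand{\ord}{\operatorname{ord}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Stable limits of the deformations of tertiary Burniat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neves and Pignatelli constructed a family of surfaces with $p_g=0$, $K^2=3$ and fundamental group $\ZZ/2\times Q_8$, depending on a general point of $\PP^4$ and containing the tertiary Burniat surfaces. We find all its stable limits. The normalization of its closure in the moduli space of stable surfaces is the quotient by $\ZZ/6$ of an explicit blow-up of $\PP^4$, and the boundary consists of $14$ divisors and one surface. This closure is not a connected component of the moduli space.

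The method is to degenerate the key $3$-fold along with the surface. We then compute the degree of the CM line bundle on curves of parameters, and recover the moduli space from these degrees.
\end{abstract}
\maketitle

\section{Introduction}

Burniat surfaces are minimal surfaces of general type with $p_g=0$, obtained from $(\ZZ/2)^2$-covers of the plane branched on nine lines. Those with $K^2=3$ are called \emph{tertiary}. They depend on one parameter, and Bauer and Catanese \cite{BC} showed that they lie in a $4$-dimensional irreducible component of the moduli space.

Neves and Pignatelli gave equations for their deformations. To a point $\nu=(\nu_0,\dots,\nu_4)\in\PP^4$ they attach a complete intersection $\tilde T_\nu\subset(\PP^1)^4$, of multi-degrees $(1,1,1,1)$ and $(2,2,2,2)$, with an action of $\ZZ/2\times Q_8$. Let $S_\nu$ be the quotient. By \cite[Theorem 1.1]{NP}, for \emph{general} $\nu$ the action is free and $S_\nu$ has $p_g=0$ and $K^2=3$. These surfaces fill a $4$-dimensional locus containing the tertiary Burniat surfaces.

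The moduli space of surfaces of general type is compactified by that of \emph{stable} surfaces, i.e., surfaces with semi log canonical singularities and ample canonical class \cite{KSB,Ko}. Alexeev and Pardini \cite{AP} described the compactification for Burniat surfaces with $K^2=6$. Hu \cite{Hu} and Alexeev--Hu \cite{AH} did so for $K^2=5,4,3$. For $K^2=3$ their results concern the curve of Burniat surfaces. In this article we describe the closure $\Mb$ of the whole $4$-dimensional family.

On $\PP^4$ we use the coordinates
\[
a_i=2\nu_i\ \ (i=1,2,3),\qquad b=8\nu_4,\qquad c=\nu_0+\nu_1+\nu_2+\nu_3 ,
\]
in which the Burniat line is $a_1=a_2=a_3=c$. The group $\ZZ/6$ acts by permuting the $a_i$ cyclically and changing the sign of $b$. For $\{i,j,k\}=\{1,2,3\}$ put
\begin{gather*}
\Theta=b^2+(c-a_1-a_2-a_3)^2,\\
\Pi_i=(a_i=b=0),\qquad N_i=(c-a_i=b^2+4a_ja_k=0).
\end{gather*}
Consider the ideal sheaves
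\[
\fu_i=(b^2,c,a_j,a_k),\quad \fv_i=(b,c-a_i,a_j,a_k),\quad
\fs=(\Theta)+(a_1-c,a_2-c,a_3-c)^2.
\]
They are supported at points $\mathbf u_i$, $\mathbf v_i$ and at a pair of points $\mathbf s_\pm$, respectively. With $\fu=\fu_1\fu_2\fu_3$ and $\fv=\fv_1\fv_2\fv_3$, let
\begin{equation}\label{eq:A}
\fA=\fs^4\,\fu^8\,\fv^4\,\bigl(b^2\fu+(a_1a_2a_3)\bigr)^6\,
\prod_i(b^2,a_i)^4\prod_{i<j}\bigl((b^2)+a_ia_j\fv_i\fv_j\bigr)^2 .
\end{equation}
The next statement collects Proposition~\ref{prop:U} and Theorems~\ref{thm:model}, \ref{thm:moduli}, \ref{thm:boundary} and~\ref{thm:other}.

\begin{theorem}\label{thm:main}
Let $B\to\PP^4$ be the normalized blow-up of $\fA$. Let $\cU\subset\PP^4$ be the complement of $(a_1a_2a_3b\,\Theta=0)\cup N_1\cup N_2\cup N_3$.
\begin{enumerate}
\item The surface $S_\nu$ is stable if and only if $\nu\notin\Pi_1\cup\Pi_2\cup\Pi_3\cup\{\mathbf s_\pm\}$.
\item The map $\nu\mapsto[S_\nu]$ extends to a finite morphism $B\to\Mb$, which identifies $B/(\ZZ/6)$ with the normalization of $\Mb$.
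\item The points of $B$ giving surfaces with canonical singularities are exactly those of $\cU$. The complement of $\cU/(\ZZ/6)$ in $B/(\ZZ/6)$ has $15$ irreducible components: $14$ divisors and one surface.
\item Every point of $B$ not lying over $\mathbf s_\pm$ gives a surface $T_0/(\ZZ/2)^3$ with $T_0\in|-2K_{V_0}|$, where $V_0$ is an explicit, possibly reducible, Fano $3$-fold of degree $12$.
\item $\Mb$ is not a connected component of the moduli space of stable surfaces.
\end{enumerate}
\end{theorem}

The limits over $\mathbf s_\pm$ are described in Proposition~\ref{prop:special}. By (3), the family of \cite{NP} is closed in the moduli space of canonical models, as its authors expected. Limits with canonical singularities have also been studied by Y.~Chen, through bidouble covers of cubic surfaces. Part (5) shows that the analogue for stable surfaces of the connectedness guess of \cite{NP} fails. We do not decide whether $\Mb$ itself is normal.

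Let us indicate where $\fA$ comes from. The key $3$-fold of \cite{NP} is toric, and the equation of the surface has five terms. Given a one-parameter degeneration, the monomial valuations for which a chosen term dominates form a polytope. Its support function defines a degeneration of the $3$-fold, by Mumford's toric construction. We prove log canonicity by a variant of the classical Newton polyhedron criterion. Passing from the naive family to the stable one lowers the degree of the CM line bundle, in accordance with the principle of Wang and Xu \cite{WX}. The loss is proportional to the order of $\fA$. Since the CM line bundle is ample \cite{PX}, this determines the normalization of $\Mb$.

Section~\ref{sec:family} studies the singularities of the $S_\nu$ and the isomorphisms between them. Section~\ref{sec:deg} constructs the stable limits. Section~\ref{sec:moduli} describes the moduli space. We work over $\CC$, abbreviate log canonical to lc, and use the standard results of \cite{KM,Ks}, including inversion of adjunction.

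\section{The surfaces $S_\nu$}\label{sec:family}

We recall the following from \cite[Sections 2 and 3]{NP}. One has $S_\nu=T_\nu/G$, where $G=(\ZZ/2)^3$ and $T_\nu$ is the quotient of $\tilde T_\nu$ by a central involution. The surface $T_\nu$ is a member of $|2H|$ on a normal $3$-fold $V\subset\PP(1^7,2^8)$, with $H=\mathcal O_V(1)=-K_V$ and $H^3=12$. The $3$-fold $V$ has $14$ singular points.

In the coordinates of \cite{NP}, put $w=x_{00}$ and $x_i=x_{i0}/x_{00}$. The open set $w\ne0$ is the torus with coordinates $x_1,x_2,x_3$. We write sections of multiples of $H$ as Laurent polynomials, by setting $w=1$. Up to sign, the coordinates of degree $1$ become $1,x_i^{\pm1}$, and those of degree $2$ become $x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}$. So $(V,H)$ is the toric variety of the rhombic dodecahedron
\[
P=\{m\in\RR^3: |m_i|+|m_j|\le1\text{ for } i\neq j\}.
\]
Its reduced toric boundary is $(w=0)$, and its singular points are the torus fixed points. Set
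\[
u_i=\tfrac12(x_i-x_i^{-1}),\qquad v_i=\tfrac12(x_i+x_i^{-1}),\qquad\text{so that}\quad v_i^2-u_i^2=1 .
\]
The equation of $T_\nu$ becomes
\[
F=c+a_1u_1^2+a_2u_2^2+a_3u_3^2+b\,u_1u_2u_3 .
\]
At $\mathbf u_i$ and $\mathbf v_i$ we have $F=u_i^2$ and $F=v_i^2$. We denote by $\mathbf w$ the point where $F=1$.

The group $G$ has generators $g_1,g_2,g_3$, where $g_i$ changes the signs of the sections $w,v_i,u_{i+1},v_{i+1}$ of $H$, with indices modulo $3$. On the torus,
\[
g_1(x)=(x_1^{-1},x_2,-x_3),\qquad g_1g_2(x)=(-x_1^{-1},x_2^{-1},-x_3),
\]
and cyclically, while $g_1g_2g_3$ sends each $x_i$ to $-x_i^{-1}$. The only boundary orbits of positive dimension preserved by one of these three elements are those of the facets $\pm m_2\pm m_3=1$. They are preserved by $g_1$, which changes the sign of their coordinate $x_2^{\pm1}x_3^{\pm1}$. Hence $G$ acts freely outside $\operatorname{Sing}V$ and the $8$ points $v_1=v_2=v_3=0$ of the torus.

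At each of these $8$ points the $v_i$ are local coordinates. Let $\theta=\pm\sqrt{-1}\,b$ be the value of $bu_1u_2u_3$ there. Expanding $\prod\sqrt{1-v_i^2}$ gives
\begin{equation}\label{eq:exp}
F=\varepsilon_0+\sum_{i=1}^3\varepsilon_iv_i^2-\frac\theta8R(v)+O(|v|^6),\qquad
R(v)=\sum_i v_i^4-2\sum_{i<j}v_i^2v_j^2,
\end{equation}
with $\varepsilon_0=c-a_1-a_2-a_3+\theta$ and $\varepsilon_i=a_i-\theta/2$. All four $\varepsilon$'s vanish only for $\nu=\mathbf s_\pm$, and then at $4$ of the $8$ points. We call these the \emph{quadruple points}. Near $\mathbf s_\pm$ we have $\fs=(\varepsilon_0)+(\varepsilon_1,\varepsilon_2,\varepsilon_3)^2$.

We say that a function $f$ on a smooth variety is lc if its divisor is. This holds at a point if the quadratic part of $f$ has rank at least $2$. It holds if a weighted leading form of $f$, or the restriction of $f$ to a smooth subvariety, is lc. It also holds for
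\begin{equation}\label{eq:list}
f=z^2-D(x,y),\qquad \operatorname{mult}D\le2\quad\text{or}\quad D=x^2y,\ x^2y^2 .
\end{equation}
In the next two lemmas, each $p_i$ is either the function $u_i$ on $\CC^*$ or a coordinate on $\CC$.

\begin{lemma}\label{lem:lc}
A nonzero function $f=c+\sum a_ip_i^2+bp_1p_2p_3$ is lc, except in the following cases:
\begin{enumerate}
\item $f$ is a constant multiple of $p_i^2$, or of $v_i^2$ when $p_i=u_i$;
\item $p_i=u_i$ for all $i$ and $\nu=\mathbf s_\pm$, in which case $f$ is lc outside the quadruple points.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a singular point of $f=0$. Call $i$ \emph{ramified} if $p_i=u_i$ and $v_i$ vanishes at the point. Then $p_i$ is a unit. If $i$ is unramified, $p_i$ is an \'etale coordinate. In both cases the difference $s_i$ between $p_i^2$ and its value at the point is a local coordinate or the square of one.

Suppose that $a_i\ne0$ for an unramified index, say $i=3$. Then
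\begin{equation}\label{eq:disc}
4a_3f=(2a_3p_3+bp_1p_2)^2-D,\qquad D=b^2p_1^2p_2^2-4a_3(c+a_1p_1^2+a_2p_2^2).
\end{equation}
Here $D$ is a linear combination of $s_1,s_2,s_1s_2$. So we are in case \eqref{eq:list}, unless $D=0$, which means $f=a_3p_3^2$.

Now suppose that $a_i=0$ for all unramified $i$. If $b=0$, then $f=\sum a_iv_i^2$, summed over the ramified indices, and the claim is clear. Let $b\neq0$. If some index is unramified, restrict $f$ to the locus where the ramified $v_i$ vanish. We get a constant plus a nonzero multiple of the product of the unramified $p_i$, which is lc.

If all indices are ramified, use \eqref{eq:exp} with $\varepsilon_0=0$. When two of the $\varepsilon_i$ are nonzero, the quadratic part has rank at least $2$. When only $\varepsilon_3$ is nonzero, the leading form for the weights $(1,1,2)$ is $\varepsilon_3v_3^2-\frac\theta8(v_1^2-v_2^2)^2$, which is in \eqref{eq:list}. When all vanish, we are at a quadruple point.
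\end{proof}

\begin{lemma}\label{lem:lc2}
\begin{enumerate}
\item If $\phi=c+a_2p_2^2+bp_2p_3+a_3p_3^2$ is nonzero, then $\zeta^2+\phi$ is lc.
\item The function $R(\zeta)+\sum\varepsilon_i\zeta_i^2+\varepsilon_0$ on $\CC^3$ is lc, except at the origin when all the $\varepsilon$'s vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the conic $\phi=0$ in the $(p_2,p_3)$-plane is not a double line, it is smooth outside the origin. Over the origin there is no ramification, so its pull-back has multiplicity at most $2$ everywhere. Otherwise $\phi$ is the square of a linear form, whose pull-back is smooth or nodal. Both cases are in \eqref{eq:list}.

(2) Where $\zeta_3\neq0$, complete the square in the coordinate $\zeta_3^2$. The discriminant is $16\zeta_1^2\zeta_2^2$ plus an affine function of $\zeta_1^2,\zeta_2^2$, and we conclude as for \eqref{eq:disc}. At the origin, argue as in the last paragraph of the previous proof.
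\end{proof}

\begin{prop}\label{prop:U}
The surface $T_\nu$ has at most canonical singularities and $G$ acts freely on it if and only if $\nu\in\cU$.
\end{prop}

\begin{proof}
If $T_\nu$ has canonical singularities, it avoids $\operatorname{Sing}V$ \cite[proof of Theorem 3.5]{NP}. This means $a_1a_2a_3b\ne0$. Freeness then means that $\varepsilon_0\ne0$ for both signs of $\theta$, that is, $\Theta\neq0$. Assume these conditions.

At every point of $T_\nu$ in the torus some index, say $3$, is unramified, and \eqref{eq:disc} applies. The curve $D=0$ is the pull-back of a reduced curve under $(u_1^2,u_2^2)$, and $u_i^2$ is branched over $0$ and $-1$. So it is non-reduced exactly when $D$ vanishes identically on $u_i^2=0$ or on $u_i^2=-1$. The former is impossible, and the latter means $\nu\in N_i$. In that case $T_\nu$ is singular along a curve. If $D$ is reduced, it has multiplicity at most $2$, and the singularities are of type $A_n$.

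On the one-dimensional orbits $F$ has simple zeros. On a two-dimensional orbit it is a monomial times $a_iz+a_jz^{-1}\pm bu_k$, a sum of two Morse functions. So $T_\nu$ has finitely many singular points on the boundary, all with quadratic part of rank at least $2$. For $\nu\in\cU$ they are isolated, hence of type $A_n$.
\end{proof}

\begin{prop}\label{prop:iso}
For general $\nu,\nu'$, the surfaces $S_\nu$ and $S_{\nu'}$ are isomorphic if and only if $\nu$ and $\nu'$ are in the same $\ZZ/6$-orbit.
\end{prop}

\begin{proof}
Since $T_\nu$ is the maximal abelian \'etale cover of $S_\nu$, an isomorphism lifts to an isomorphism $T_\nu\to T_{\nu'}$ normalizing $G$. Up to scalars, it permutes the eigensections $w,u_i,v_i$ of the canonical bundle, through an automorphism of the character group. It preserves the net of quadrics containing the canonical image \cite[Theorem 2.10]{NP}. The members of rank $3$ of this net are the $v_i^2-u_i^2-w^2$. Hence $w$ is preserved, and the pairs $\{u_i,v_i\}$ undergo a permutation $\sigma$.

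The character of $u_iv_i$ is that of $u_{i+1}$. So $u_{i+1}$ goes to $u_{\sigma(i)+1}$, and $\sigma$ is cyclic. After scaling so that $w$ is fixed, the quadrics force $u_i\mapsto\pm u_{\sigma(i)}$ and $v_i\mapsto\pm v_{\sigma(i)}$. Conversely, all these substitutions are automorphisms of $V$ normalizing $G$, and they act on $F$ through $\ZZ/6$.
\end{proof}

\section{Degenerations of $V$}\label{sec:deg}

Let $C$ be a smooth curve and $\nu\colon C\to\PP^4$ a morphism such that, at the general point, $\nu\in\cU$ and $T_\nu$ is smooth. A normal projective family $\cS\to C$ is \emph{stable} if $K_\cS$ is relatively ample and $(\cS,\cS_p)$ is lc for all $p\in C$. Its fibres are then the stable limits \cite{Ko}.

Fix a point $0\in C$ with local parameter $t$, and shrink $C$ around it. Scale the coefficients of $F$ so that they are regular and not all zero at $0$. Put $\alpha_i=\ord a_i$ and $\beta=\ord b$. After a base change, all orders are as divisible as we wish. We say that the degeneration has
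\begin{itemize}
\item \emph{type C} if $\nu(0)=\mathbf s_\pm$;
\item \emph{type B} if $\nu(0)$ is $\mathbf u_i$ or $\mathbf v_i$, where by symmetry we take $i=1$;
\item \emph{type A} otherwise.
\end{itemize}

\begin{df}\label{def:h}
Let $\Delta=P\cap\RR^3_{\ge0}$. Its vertices are $0,e_1,e_2,e_3$ and $e_{123}=\frac12(1,1,1)$. Put $e_{ij}=\frac12(e_i+e_j)$, $\xi_2=u_2$ and $\xi_3=u_3$.

In type A, set $\xi=w$, $\xi_1=u_1$ and
\[
Z=\{z\in\RR^3_{\geq0}: 2z_i\le\alpha_i,\ z_1+z_2+z_3\le\beta\},\qquad h(m)=\max_{z\in Z}\langle m,z\rangle .
\]
In type B, set $(\xi_1,\eta,\gamma)=(u_1,1,\ord c)$ at $\mathbf u_1$, and $(\xi_1,\eta,\gamma)=(v_1,2,\ord(c-a_1))$ at $\mathbf v_1$. Set $\xi=\xi_1$ and
\begin{gather*}
Z=\{z\in\RR^3_{\geq0}: 2z_1\le\gamma,\ \ 2z_1+2z_j\le\alpha_j\ (j=2,3),\ \ \eta z_1+z_2+z_3\le\beta\},\\
h(m)=\max_{z\in Z}\bigl((1-m_1)z_1+m_2z_2+m_3z_3\bigr).
\end{gather*}
For $\delta\geq0$, we define $Z_\delta$ and $h_\delta$ by adding $\delta$ to each of $\alpha_i,\beta,\gamma$.
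\end{df}

\begin{lemma}\label{lem:h}
On $\Delta$ we have $h_\delta\le h+\delta$ in type A, and $h_\delta\le h+(1-m_1)\delta$ in type B. In both types, $384\int_\Delta h=\ord\fA$.
\end{lemma}

\begin{proof}
The support function of $Z$ can bend only along cones spanned by two facet normals.

In type A the normals are $\pm e_i$ and $(1,1,1)$. So $h$ is linear on the six simplices $[0,e_i,e_{ij},e_{123}]$, each of volume $1/24$. With $J_I=\min(2\beta,\sum_{i\in I}\alpha_i)$, we have
\[
h(0)=0,\quad h(e_i)=\tfrac12J_i,\quad h(e_{ij})=\tfrac14J_{ij},\quad h(e_{123})=\tfrac14J_{123}.
\]
The inequality holds at these vertices, hence everywhere. Integration gives
\begin{equation}\label{eq:PsiA}
384\textstyle\int_\Delta h=4\sum J_i+2\sum_{i<j} J_{ij}+6J_{123}.
\end{equation}

In type B the normals are $-e_i$, $e_1$, $e_1+e_j$ and $(\eta,1,1)$. It follows that $h$ is affine on the six simplices joining $[e_1,e_{23}]$ to one of the segments
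\[
[0,\tfrac12e_j],\qquad[\tfrac12e_j,e_j],\qquad[e_j,e_{123}],\qquad j=2,3.
\]
Each has volume $1/24$. Put $g=\min(\gamma,\alpha_2,\alpha_3,2\beta/\eta)$, which is $\ord\fu_1$ or $\ord\fv_1$. For fixed $z_1\in[0,g/2]$, the maxima of $z_j$ and of $z_2+z_3$ on $Z$ are
\[
\min\bigl(\tfrac12\alpha_j-z_1,\ \beta-\eta z_1\bigr)\quad\text{and}\quad
\min\bigl(\tfrac12(\alpha_2+\alpha_3)-2z_1,\ \beta-\eta z_1\bigr).
\]
Therefore
\begin{gather*}
h(e_1)=0,\qquad h(0)=\tfrac12g,\qquad h(e_j)=\tfrac12J_j,\qquad h(e_{123})=\tfrac14J_{23},\\
h(\tfrac12e_j)=\tfrac14\min\bigl(\alpha_j+g,\,2\beta+(2-\eta)g\bigr),\\
h(e_{23})=\tfrac14\min\bigl(\alpha_2+\alpha_3,\,2\beta+(2-\eta)g\bigr).
\end{gather*}
On passing to $Z_\delta$, the number $g$ grows by at most $2\delta$. So the inequality again holds at the vertices. At $\mathbf u_1$ and $\mathbf v_1$ respectively, $384\int_\Delta h$ equals
\begin{gather}
8g+6\min(2\beta+g,\alpha_2+\alpha_3)+6(J_2+J_3)+2J_{23},\label{eq:Psiu}\\
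4g+2\textstyle\sum_{j=2,3}\min(2\beta,\alpha_j+g)+4(J_2+J_3)+8J_{23}.\label{eq:Psiv}
\end{gather}
In each case this is the order of \eqref{eq:A}.
\end{proof}

The sections $w,\xi_1,\xi_2,\xi_3$ of $H$ vanish simultaneously only at the $8$ points corresponding to the vertices $\frac12(\pm1,\pm1,\pm1)$. The section $y=\xi_1\xi_2\xi_3/w$ of $2H$ does not vanish there. We obtain a finite morphism of degree $8$
\[
V\longrightarrow W=(wy=\xi_1\xi_2\xi_3)\subset\PP(1^4,2),
\]
where $W$ is the toric variety of $\Delta$. Let $\mathcal W\to C$ be the toric degeneration of $W$ defined by $h$. It is the Proj of the algebra spanned in degree $k$ by the monomials
\[
t^l\xi_1^{m_1}\xi_2^{m_2}\xi_3^{m_3},\qquad m\in k\Delta\cap\ZZ^3,\quad l\geq kh(m/k).
\]
Let $\cV$ be the normalization of $\mathcal W$ in the function field of $V\times C$, and $V_0$ its central fibre. The group $G$ acts on $\cV$, because it acts on the $\xi_i$ by signs. Let $\cH$ and $\cT$ be the closures in $\cV$ of the divisors $(\xi=0)$ and $(F=0)$ of the generic fibre. If $\nu(0)\notin\bigcup\Pi_i$, then $h=0$ and $\cV=V\times C$.

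\begin{theorem}\label{thm:model}
In types A and B, the divisor $\cH$ is $\QQ$-Cartier and relatively ample, $K_{\cV/C}\sim-\cH$, $\cT\sim2\cH$, and $(\cV,V_0+\cT)$ is lc. The families $\cT$ and $\cT/G$ are stable.
\end{theorem}

\begin{proof}
Let $\mu$ be a divisorial valuation centred over $0$, say $\mu=\ord_E/\ord_E(t)$, so that $\mu(t)=1$. With $\Omega=\bigwedge dx_i/x_i$ and $\omega=\Omega\wedge dt/t$, put
\[
A(\mu)=(1+\ord_E\omega)/\ord_E(t).
\]
This number is unchanged when $\mu$ is extended to a finite extension. We may therefore use rational powers of $t$.

\smallskip
\noindent\emph{Charts.} We use two kinds of smooth families birational to $V\times C$. For $r\in\QQ^3_{\ge0}$, a \emph{toric chart} is the torus with coordinates $t^{r_i}x_i^{\pm1}$, for some choice of signs. On it $\Omega$ generates the relative canonical bundle, and
\[
F=t^{-\delta}f,\qquad \delta=\max(0,\ 2r_i-\alpha_i,\ r_1+r_2+r_3-\beta).
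\]
The restriction $f_0$ of $f$ to $t=0$ is a nonzero function as in Lemma~\ref{lem:lc}, with $p_i=u_i$ when $r_i=0$ and $p_i$ a coordinate on $\CC^*$ when $r_i>0$.

In type B, a rational point $z\in Z$ with $z_1>0$ gives an \emph{inner chart}. The last two factors are as before, with $r_j=z_j$. The first is the curve $v_1^2-u_1^2=1$ with the substitution $\xi_1=t^{z_1}\zeta$. Its central fibre is a pair of affine lines with coordinate $\zeta$. As $dx_1/x_1=du_1/v_1=dv_1/u_1$, the form $\Omega$ is $t^{z_1}$ times a generator. Moreover $F=t^{2z_1}f$, where up to a constant
\begin{equation}\label{eq:inner}
f_0=\zeta^2+c'+a_2'p_2^2+a_3'p_3^2+b'\zeta^{2-\eta}p_2p_3 .
\end{equation}
A primed coefficient is nonzero exactly when the corresponding inequality of $Z$ is an equality at $z$.

Suppose that $\mu$ has a centre on a smooth chart where $\Omega$ is $t^\sigma$ times a generator and $F=t^\tau f$. By inversion of adjunction,
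\begin{equation}\label{eq:inv}
f_0\text{ lc at the centre of }\mu\quad\Longrightarrow\quad A(\mu)-\mu(F)\geq\sigma-\tau .
\end{equation}

\smallskip
\noindent\emph{The central fibre.} The components of the central fibre of $\mathcal W$ correspond to the maximal domains of linearity of $h$, hence to certain vertices $z$ of $Z$. We may assume these are integral. Their valuations are monomial, with $\mu(\xi_i)=-\partial h/\partial m_i$.

The components of $V_0$ above $z$ are therefore the components of the central fibres of the charts attached to $z$. These are inner charts if the type is B and $z_1>0$, and toric charts with $r=z$ and $\delta=0$ otherwise. There are $2^{\#\{i\,:\,z_i>0\}}$ such components. They are reduced, and each satisfies $A(\mu)=\mu(\xi)$ and $\mu(F)=2\mu(\xi)$. Consequently
\[
\operatorname{div}(\omega/\xi)=-\cH-V_0,\qquad\operatorname{div}(F/\xi^2)=\cT-2\cH .
\]
The exponent of $\xi$, which is $0$ or $e_1$, lies in every domain of linearity of $h$, and $h$ vanishes there. So $\xi$ is a section of $\mathcal O_{\mathcal W}(1)$ with no vertical zeros. Thus $\cH$ is the pull-back of this ample $\QQ$-Cartier class.

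\smallskip
\noindent\emph{Log canonicity.} Take any $\mu$, and put $n_i=\mu(\xi_i)$. Then
\[
\mu(\cH)=\mu(\xi)-\min_{m\in\Delta}\bigl(h(m)+\langle m,n\rangle\bigr).
\]
The log discrepancy of $(\cV,V_0+\cT)$ at $\mu$ is $A(\mu)+\mu(\xi/F)-\mu(\cH)$. So we must prove
\begin{equation}\label{eq:goal}
A(\mu)-\mu(F)+h(m)+\langle m,n\rangle\geq0\qquad\text{for all }m\in\Delta .
\end{equation}
Let $r_i=|\mu(x_i)|$. Then $n_i\geq-r_i$, and $\mu$ has a centre on a toric chart attached to $r$.

Suppose first that $f_0$ is lc at this centre, so that $A(\mu)-\mu(F)\geq\delta$. In type A we have $r\in Z_\delta$, and Lemma~\ref{lem:h} gives $\langle m,r\rangle\le h(m)+\delta$. In type B we have $\alpha_1=0$, so $2r_1\le\delta$, and $(0,r_2,r_3)\in Z_\delta$. Hence
\[
\langle m,r\rangle\le m_1\delta+h_\delta(m)\le h(m)+\delta .
\]
In both types \eqref{eq:goal} follows.

Now suppose that $f_0$ is not lc at the centre. Exception (2) of Lemma~\ref{lem:lc} would force $r=0$ and type C. So $f_0$ is a multiple of $u_i^2$ or $v_i^2$, with $r_i=0$. Then $-\delta=\alpha_i$, so both vanish, and $\nu(0)$ is $\mathbf u_i$ or $\mathbf v_i$ accordingly. We are thus in type B, with $n_1>0$, and the inequalities involving $\gamma,\alpha_j,\beta$ are strict at $(0,r_2,r_3)$.

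Let $z_1>0$ be the largest number at most $n_1$ with $z=(z_1,r_2,r_3)\in Z$. Then $\mu$ has a centre on an inner chart attached to $z$. If a primed coefficient in \eqref{eq:inner} is nonzero, then $f_0$ is lc, by Lemma~\ref{lem:lc} for $\eta=1$ and Lemma~\ref{lem:lc2}(1) for $\eta=2$. Otherwise $z_1=n_1$, and $f_0=\zeta^2$ is a unit at the centre. Hence $A(\mu)-\mu(F)\geq-z_1$. On the other hand,
\[
h(m)+\langle m,n\rangle\geq(1-m_1)z_1+m_1n_1\geq z_1 .
\]
This proves \eqref{eq:goal}.

\smallskip
\noindent\emph{Adjunction.} The pair $(\cV,\cT)$ is plt off $V_0$ and remains lc after adding $V_0$. So it is plt, and $\cT$ is normal. The different on $\cT$ has no horizontal part, since the general $T_\nu$ avoids $\operatorname{Sing}V$. It has no vertical part, since adding the Cartier divisor $T_0=V_0|_\cT$ gives an lc pair. Thus $K_{\cT/C}\sim\cH|_\cT$ and $\cT$ is stable. The group $G$ acts freely on the general fibre, and $T_0$ is reduced. So $\cT\to\cT/G$ is \'etale in codimension $1$, and $\cT/G$ is stable.
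\end{proof}

\begin{prop}\label{prop:special}
In type C, write $\ord\fs=4\rho$. Let $\cV\to V\times C$ be the blow-up of the ideal $(v_1,v_2,v_3,t^\rho)$ at the four quadruple points, with exceptional Cartier divisor $E$. Let $\cT$ be the strict transform of $(F=0)$. Then $K_{\cT/C}\sim(H-E)|_\cT$ is relatively nef. The relative canonical model of $\cT$ and its quotient by $G$ are stable.
\end{prop}

\begin{proof}
Here $\beta=0$. The previous proof, with $h=0$, shows that the pair formed by $V\times C$, its central fibre and $(F=0)$ is lc outside the quadruple points.

Let $\mu$ be centred at one of them, and put $z=\mu(E)=\min(\rho,\mu(v_1),\mu(v_2),\mu(v_3))$. On the chart $v_i=t^z\zeta_i$ we have $\sigma=3z$ and $\tau=4z$. By \eqref{eq:exp}, $f_0$ is a constant times a function as in Lemma~\ref{lem:lc2}(2). If $z=\rho$, its lower order terms do not all vanish. If $z<\rho$, the centre of $\mu$ is not the origin. So by \eqref{eq:inv} the log discrepancy of $\mu$ is at least $-\mu(E)$.

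The blow-up has weights $(\rho,\rho,\rho,1)$, so it is normal with reduced central fibre. It adds $3E$ to $K+V_0$ and subtracts $4E$ from $(F=0)$. Hence it raises each log discrepancy by $\mu(E)$, and $(\cV,V_0+\cT)$ is lc. Adjunction works as before. The sections $v_1,v_2,v_3,t^\rho w$ of $H-E$ have finitely many common zeros on $V_0$, which gives nefness. The base point free theorem then provides the canonical model.
\end{proof}

The central fibre in Proposition~\ref{prop:special} contains a quartic surface in each of the four exceptional copies of $\PP^3$. These are not contracted, because $H-E$ restricts to $\mathcal O_{\PP^3}(1)$.

\begin{prop}\label{prop:degree}
Let $C$ be projective, let $d=\deg\nu^*\mathcal O(1)$, and assume that the necessary base change has been made. The stable family $\cS\to C$ with general fibre $S_\nu$ satisfies
\[
8K^3_{\cS/C}=84d-\sum_{p\in C}\ord_p\fA .
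\]
\end{prop}

\begin{proof}
The left hand side is $(K_{\cV/C}+\cT)^3\cdot\cT$. Let $\Phi$ be the class of a fibre. Before any modification of $V\times C$ this number is
\[
(H+d\Phi)^3(2H+d\Phi)=7dH^3\Phi=84d .
\]
Each modification changes it by a local term.

In types A and B the relations $K_{\cV/C}=-\cH$ and $\cT\equiv2\cH+d\Phi$ persist. So the change is twice the change in $\cH^4$. In degree $k$, the algebra of $\mathcal W$ has colength $k^4\int_\Delta h+O(k^3)$ in that of $W\times C$. Hence the top self-intersection of $\mathcal O(1)$ drops by $24\int_\Delta h$. As $\cV\to\mathcal W$ has degree $8$, the total drop is $384\int_\Delta h=\ord\fA$.

In type C we have $(-E)^4=-\rho$ over each of the four points. The change is $(-E)^3(-4E)=-16\rho=-\ord\fA$.
\end{proof}

\section{The moduli space}\label{sec:moduli}

Let $\ell$ be the pull-back to $B$ of the hyperplane class. Write $\fA\mathcal O_B=\mathcal O_B(-E_\fA)$.

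\begin{lemma}\label{lem:ample}
The divisor $84\ell-E_\fA$ is ample.
\end{lemma}

\begin{proof}
Since $N\ell-E_\fA$ is ample for $N\gg0$, it suffices to show that $80\ell-E_\fA$ is nef. Write $\fA=\fs^4\fA'$. The ideal sheaves $\fs$, $\fu$, $\fv_i\fv_j$ and
\begin{gather*}
\fu_i\cdot(b^2,a_i)=(b^2,a_ic,a_ia_j,a_ia_k),\\
\fu\fv=\bigl(b^2,\,bc,\,a_1a_2,\,a_1a_3,\,a_2a_3,\,c(c-a_1-a_2-a_3)\bigr)
\end{gather*}
are generated by quadrics. So $b^2\fu+(a_1a_2a_3)$ and $(b^2)+a_ia_j\fv_i\fv_j$ are generated by quartics. Thus $\fA'$ is generated in degree $24+8+24+24=80$. This settles the curves lying over $b=0$, where $\fs$ is trivial.

For the other curves, note that $b^{68}$ is a section of $\fA'$. Indeed, the factors of \eqref{eq:A} require the exponent $16+24+16+12=68$ at $\mathbf u_i$, and at most $52$ elsewhere. As $\fs^4$ is generated in degree $8$, the divisor $76\ell-E_\fA$ is nonnegative on these curves.
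\end{proof}

\begin{theorem}\label{thm:moduli}
The map $\nu\mapsto[S_\nu]$ extends to a finite morphism $B\to\Mb$, and $B/(\ZZ/6)$ is the normalization of $\Mb$. The surface $S_\nu$ is stable exactly when $\nu$ is outside the zero set $\Pi_1\cup\Pi_2\cup\Pi_3\cup\{\mathbf s_\pm\}$ of $\fA$.
\end{theorem}

\begin{proof}
By \cite{PX}, the projective moduli space of stable surfaces carries an ample $\QQ$-line bundle $\kappa$ whose degree on a stable family over a smooth projective curve is $K^3_{\cS/C}$.

Choose a resolution $B'\to B$ on which the map to $\Mb$ is a morphism. By Proposition~\ref{prop:degree}, the pull-backs of $8\kappa$ and $84\ell-E_\fA$ have the same degree on every general complete intersection of three very ample divisors of $B'$. By the Hodge index theorem they are numerically equivalent. Lemma~\ref{lem:ample} now shows that $B'\to B$ and $B'\to\Mb$ contract the same curves. As $B$ is normal, we get a finite morphism $B\to\Mb$. It factors through $B/(\ZZ/6)$, birationally by Proposition~\ref{prop:iso}.

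Outside the zero set of $\fA$, the surface $S_\nu$ is stable by Theorem~\ref{thm:model}. Conversely, suppose that $S_\nu$ is stable. Then so is $T_\nu$, since $G$ acts freely on $V$ outside a finite set. By inversion of adjunction, the unmodified family over any general curve through $\nu$ is stable near $\nu$. So the fibre of $B$ over $\nu$ maps to a point and is finite. This happens only outside the zero set of $\fA$.
\end{proof}

\begin{theorem}\label{thm:boundary}
A point of $B$ gives a surface with canonical singularities if and only if it lies in $\cU$. The complement of $\cU/(\ZZ/6)$ in $B/(\ZZ/6)$ has the following irreducible components:
\begin{itemize}
\item the three divisors given by $a_1=0$, by $b=0$ and by $\Theta=0$;
\item the eleven exceptional divisors of Table~\ref{tab};
\item the surface given by $N_1$.
\end{itemize}
\end{theorem}

\begin{table}[ht]
\caption{The exceptional divisors modulo $\ZZ/6$, as monomial valuations. The last column is the number of components of $V_0$.}\label{tab}
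\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llllr}
\hline
centre & coordinates & weights & $h$ & \\ \hline
$\Pi_1$ & $a_1,a_2,a_3,b$ & $(2,0,0,1)$ & $m_1$ & 2\\
$\Pi_1\cap\Pi_2$ & & $(2,2,0,1)$ & $\max(m_1,m_2)$ & 4\\
$\mathbf w$ & & $(2,2,2,1)$ & $\max(m_1,m_2,m_3)$ & 6\\
$\mathbf w$ & & $(1,1,1,1)$ & $\frac12\max_{i<j}(m_i+m_j)$ & 12\\ \hline
$\mathbf u_1$ & $a_2,a_3,b,c$ & $(2,2,1,2)$ & $1-m_1$ & 2\\
$\mathbf u_1$ & & $(1,1,1,1)$ & $\frac12\max(1-m_1,m_2+m_3)$ & 6\\ \hline
$\mathbf v_1$ & $a_2,a_3,b,c-a_1$ & $(1,1,1,1)$ & $\frac12\max(1-m_1,m_2+m_3)$ & 6\\
$\mathbf v_1$ & & $(2,1,1,1)$ & $\frac12\max(1-m_1,2m_2,m_2+m_3)$ & 8\\
$\mathbf v_1$ & & $(1,2,1,1)$ & $\frac12\max(1-m_1,2m_3,m_2+m_3)$ & 8\\
$\mathbf v_1$ & & $(2,2,1,1)$ & $\frac12\max(1-m_1,2m_2,2m_3)$ & 6\\ \hline
$\mathbf s_+$ & $\varepsilon_0,\varepsilon_1,\varepsilon_2,\varepsilon_3$ & $(2,1,1,1)$ & see Proposition~\ref{prop:special} & 5\\ \hline
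\end{tabular}
\end{table}

\begin{proof}
Suppose that a stable limit $S_0$ has canonical singularities. Then $\cS$ is a $3$-fold with isolated hypersurface singularities. By purity \cite[X.3.4]{SGA}, its $G$-cover is \'etale. So the stable limit $T_0$ of $T_\nu$ is irreducible with canonical singularities, and $G$ acts freely on it.

Over the zero set of $\fA$, however, $T_0$ is reducible. In type C it contains four quartics. In types A and B we have $h\neq0$, so $V_0$ is reducible. The ample divisor $\cT$ meets each component in a surface, and by log canonicity no such surface lies on two components. The first claim now follows from Proposition~\ref{prop:U}.

The group $\ZZ/6$ permutes the hyperplanes $a_i=0$, the two hyperplanes forming $\Theta=0$, and the $N_i$. The surface $N_1$ lies in none of these hyperplanes, nor in $b=0$. The exceptional locus of $B\to\PP^4$ has pure codimension $1$, so it remains to list the exceptional divisors.

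In the coordinates of the table, $\fA$ is a monomial ideal. So $B$ is locally toric, and its fan is given by the domains of linearity of $\ord\fA$. A weight vector spans a ray when its vanishing coordinates, together with the ties in the minima of \eqref{eq:PsiA}, \eqref{eq:Psiu} or \eqref{eq:Psiv}, determine it up to scale. The case of $\mathbf s_\pm$ is immediate.

\smallskip
\noindent\emph{Type A.} Scale so that $2\beta=1$. The possible equations are $\alpha_i=0$ and $\sum_{i\in I}\alpha_i=1$. An invertible $3\times3$ matrix with entries $0,1$ is unimodular, unless its rows are the three vectors $e_i+e_j$. So the solutions are $\alpha\in\{0,1\}^3$ and $\alpha=(\frac12,\frac12,\frac12)$. The solution $\alpha=0$ is the divisor $b=0$, and the others give the first four rows.

\smallskip
\noindent\emph{Centre $\mathbf u_1$.} The weight $\gamma$ occurs only through $g$, so on a ray we may take $\gamma=g=1$. Put $\alpha_j'=\alpha_j-1\ge0$ and $\beta'=2\beta-1\geq0$. The possible equations are
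\[
\alpha'_j=0,\quad\beta'=0,\quad\beta'=\alpha_j',\quad\beta'=\alpha_2'+\alpha_3',\quad\beta'=\alpha_2'+\alpha_3'+1 .
\]
Without the last one they are homogeneous, and can only determine the origin. The last one is compatible only with $\alpha_j'=0$. This gives two rays.

\smallskip
\noindent\emph{Centre $\mathbf v_1$.} Again $\gamma=g=1$. Put $\alpha'_j=\alpha_j-1\geq0$ and $\beta'=2\beta-2\geq0$. The possible equations are
\[
\alpha'_j=0,\quad\beta'=0,\quad\beta'=\alpha_j',\quad\beta'=\alpha_2'+\alpha_3',\quad\alpha_j'=\beta'+1 .
\]
If $\alpha_j'=\beta'+1$, no other equation involving $\alpha'_j$ holds. The remaining equations are homogeneous. So $\beta'=0$ and $\alpha_2',\alpha_3'\in\{0,1\}$. These four rays are inequivalent, since the stabilizer of $\mathbf v_1$ only changes the sign of $b$.

The last two columns follow from Definition~\ref{def:h} and the description of $V_0$ in the proof of Theorem~\ref{thm:model}.
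\end{proof}

We end by using one of the limits to leave $\Mb$.

\begin{theorem}\label{thm:other}
There is an irreducible $4$-dimensional locus of non-normal stable surfaces which meets $\Mb$. In particular, $\Mb$ is not a connected component of the moduli space of stable surfaces.
\end{theorem}

\begin{proof}
Take a degeneration with leading terms $a_i=t^2$, $b=b_0t^3$, $c=1$, where $b_0$ is general. Then $h=m_1+m_2+m_3$, and the central fibre of $\mathcal W$ is a copy of $W$. We denote its rescaled coordinates again by $w,\xi_i,y$. The fibre $V_0$ has $8$ components. Each maps finitely and birationally, hence isomorphically, onto $W$, and $G$ permutes them simply transitively. On each of them $\cT$ is given by $b_0y+Q=0$, where $Q=w^2+\xi_1^2+\xi_2^2+\xi_3^2$. So the normalization of the limit $S_0$ is the smooth cubic
\[
X=(b_0\xi_1\xi_2\xi_3+wQ=0)\subset\PP^3 .
\]

Its conductor $D$ satisfies $K_X+D\equiv\mathcal O_X(1)$, so it has degree $6$. The equation $(tv_i)^2=\xi_i^2+t^2$ on $w=1$ shows that two components of $V_0$ meet over the plane $\xi_i=y=0$. Hence $D$ contains the three conics $\xi_i=Q=0$, and
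\[
D=(Q=\xi_1\xi_2\xi_3=0).
\]
This is a stable curve of genus $4$. The surface $S_0$ is the push-out of $X$ along a finite morphism $D\to\bar D$.

The same curve $D$ lies on $X_L=(b_0\xi_1\xi_2\xi_3+LQ=0)$, for every linear form $L$. Over the open set $\Lambda\subset\CC^4$ where $X_L$ is smooth, form the push-out along $D\times\Lambda\to\bar D\times\Lambda$ \cite[Chapter 9]{Ks}. Near a point of $D$, projection to a fixed general plane trivializes the family $X_L$ compatibly with $D\times\Lambda$. So the push-outs form an analytically locally trivial deformation of $S_0$. They are stable, since $K_{X_L}+D=\mathcal O(1)$.

An isomorphism between two of them induces a projectivity of $\PP^3$ preserving $D$. There are finitely many of these, so the family has $4$ moduli. It is not contained in $\Mb$, which is irreducible of dimension $4$ with smooth general member.
\end{proof}

\begin{thebibliography}{SGA2}
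\bibitem[AH]{AH} V.~Alexeev, X.~Hu, \emph{Explicit KSBA compactifications of moduli spaces of secondary and tertiary Burniat surfaces}, arXiv:2309.11397.
\bibitem[AP]{AP} V.~Alexeev, R.~Pardini, \emph{Explicit compactifications of moduli spaces of Campedelli and Burniat surfaces}, arXiv:0901.4431.
\bibitem[BC]{BC} I.~Bauer, F.~Catanese, \emph{Burniat surfaces III: deformations of automorphisms and extended Burniat surfaces}, arXiv:1012.3770.
\bibitem[Hu]{Hu} X.~Hu, \emph{The compactifications of moduli spaces of Burniat surfaces with $2\le K^2\le5$}, arXiv:1312.3854.
\bibitem[K1]{Ks} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge University Press, 2013.
\bibitem[K2]{Ko} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge University Press, 2023.
\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
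\bibitem[KSB]{KSB} J.~Koll\'ar, N.~Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.
\bibitem[NP]{NP} J.~Neves, R.~Pignatelli, \emph{Unprojection and deformations of tertiary Burniat surfaces}, arXiv:1101.3160.
\bibitem[PX]{PX} Zs.~Patakfalvi, C.~Xu, \emph{Ampleness of the CM line bundle on the moduli space of canonically polarized varieties}, Algebr. Geom. 4 (2017), 29--39.
\bibitem[SGA2]{SGA} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[WX]{WX} X.~Wang, C.~Xu, \emph{Nonexistence of asymptotic GIT compactification}, Duke Math. J. 163 (2014), 2217--2241.
\end{thebibliography}
\end{document}
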